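\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}


\title[Criticality of subordinated Schr\"odinger operators]{Criticality of subordinated Schr\"odinger operators via truncated resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

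\begin{abstract}
We give a short proof of the theorem of Ooi and Sobajima that describes subcriticality, criticality and supercriticality of a subordinated Schr\"odinger operator through its Doob transforms. The proof rests on one inequality for a truncated resolvent, quotes no result on transience or recurrence, and works for every non-zero Bernstein function. We also sharpen the connection with bounded solutions of the wave equation, and show that the supercritical case occurs.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cL$ be the generator of an irreducible regular Dirichlet form on $L^2(E;m)$, let $\mu$ be a signed smooth Radon measure for which the form of $-\cL+\mu$ is non-negative and closable, and let $\Phi$ be a Bernstein function. We study the subordinated Schr\"odinger operator $\Phi(-\cL+\mu)$, a model case being $(-\Delta+V)^\beta$ with $0<\beta<1$. Its semigroup preserves positivity but need not be Markovian. It becomes Markovian after conjugation by a strictly positive excessive function $h$, and one can then ask whether this $h$-transform is transient or recurrent.

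Ooi and Sobajima \cite[Theorems 3.5--3.7]{OS26} showed that the answer does not depend on $h$. Transience is equivalent to subcriticality, recurrence is equivalent to criticality, and the operator is supercritical exactly when no such $h$ exists. This extends work of Takeda \cite{T14} and Takeda and Uemura \cite{TU23} on $\Phi(\lambda)=\lambda$, and analytic criteria were later added by Ooi \cite{O26}. The proof in \cite{OS26} obtains irreducibility from \^Okura's formula for subordinated forms \cite{O02}, under a condition (IB) on $\Phi$. It then applies the transience and recurrence theory of Dirichlet forms to the $h$-transform. The other closely related work is that of Schmidt \cite{Sch21}, who had established the corresponding trichotomy for abstract irreducible positivity preserving forms. His treatment uses weak Hardy inequalities, two lower semicontinuous extensions of the form, and the closed graph theorem.

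In this paper we prove the characterization (Theorems \ref{thm:sub}, \ref{thm:cri}, \ref{thm:super}) without either body of theory. Let $q$ be the form of $\Phi(-\cL+\mu)$, let $G_\alpha$ be its resolvent, and fix a strictly positive function $g$. By irreducibility, $Gg=\lim_{\alpha\downarrow0}G_\alpha g$ is finite almost everywhere or infinite almost everywhere. In the first case, the Cauchy--Schwarz inequality gives subcriticality. In the second, we use the estimate
\begin{equation}\label{eq:key}
q(h\wedge\varepsilon G_\alpha g)\le \varepsilon\int_E gh\,dm \qquad(\varepsilon,\alpha>0),
\end{equation}
whose proof takes two lines. The truncations tend to $h$ as $\alpha\downarrow0$, while the bound is independent of $\alpha$. So $h$ is a limit of functions whose energies tend to zero, which is criticality. Condition (IB) and \^Okura's formula are replaced by the observation that $\Phi$ is injective.

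The ingredients are classical. Lemma \ref{lem:green} follows the usual treatment of transient Dirichlet forms \cite[Sections 1.5, 1.6]{FOT11}. The excessive functions in the subcritical and critical cases are produced essentially as in \cite{TU23,Sch21,OS26}. Inequality \eqref{eq:key} is a variant of the principle that an excessive function below a potential has smaller energy \cite[Section 2.3]{FOT11}, and cutting off large potentials is a familiar device for recurrent networks. The simplification comes from applying \eqref{eq:key} directly to the non-Markovian form.

We also obtain two complements. Subcriticality is equivalent to the $L^2$-boundedness of a single wave with non-negative, non-zero initial velocity (Theorem \ref{thm:wave}). This sharpens \cite[Theorem 4.10]{OS26} and settles a question in \cite{S26}. Moreover, a non-negative irreducible Schr\"odinger form can be supercritical (Example \ref{ex:super}). Schmidt \cite[Section 1]{Sch21} noted that he had no example of this third case.

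The paper is arranged as follows. Section \ref{sec:schr} proves positivity and irreducibility for the Schr\"odinger form. Section \ref{sec:main} states and proves the main theorems. Section \ref{sec:wave} treats the wave equation, and Section \ref{sec:ex} contains the examples. Appendix \ref{sec:app} checks that the extended space is well defined.

All functions are real-valued or $[0,\infty]$-valued, and relations between them hold $m$-a.e. We write $a\wedge b=\min\{a,b\}$, $\ip fg=\int_E fg\,dm$ and $\|f\|=\ip ff^{1/2}$, and $L^2_+$ is the non-negative cone of $L^2=L^2(E;m)$. For a form $a$, we put $a(f)=a(f,f)$ and $a_\alpha=a+\alpha\ip\cdot\cdot$.

\section{Positivity and irreducibility of a Schr\"odinger form}\label{sec:schr}
Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. Fix an irreducible regular Dirichlet form $(\cE,\cD(\cE))$ on $L^2$ with generator $\cL$, and put $\cC=\cD(\cE)\cap C_c(E)$. Fix also smooth Radon measures $\mu^\pm$, and put $\mu=\mu^+-\mu^-$. As in \cite{OS26}, we assume that
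\[
\cE^\mu(f,g)=\cE(f,g)+\int_E fg\,d\mu,\qquad f,g\in\cC,
\]
is non-negative and closable. Its closure $(\cE^\mu,\cD(\cE^\mu))$ is the \emph{Schr\"odinger form}. We denote its generator, semigroup and resolvent by $\cL^\mu$, $T^\mu_t$ and $G^\mu_\alpha$. Thus $T^0_t$ is the semigroup of $\cE$.

A set $B$ is \emph{invariant} for a self-adjoint semigroup if multiplication by $1_B$ commutes with the semigroup. By symmetry, it is enough that functions vanishing off $B$ are mapped to functions vanishing off $B$. The semigroup is \emph{irreducible} if every invariant set is null or has null complement.

We quote two textbook facts.
\begin{enumerate}
\item[(a)] The semigroup of a non-negative closed form $a$ preserves positivity if and only if, for every $f$ in the domain, $|f|$ is in the domain and $a(|f|)\le a(f)$ \cite[Theorem XIII.50]{RS78}.
\item[(b)] The form $\cE^{\mu^+}$ is closable on $\cC$, and $T^{\mu^+}_tf(x)=\mathbb E_x[e^{-A_t}f(X_t)]$. Here $X$ is the Hunt process of $\cE$, and $A$ is the positive continuous additive functional of $\mu^+$, which is finite before the lifetime \cite[Section 6.1]{FOT11}. In particular, $T_t^{\mu^+}f$ and $T^0_tf$ have the same zero set for $f\in L^2_+$.
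\end{enumerate}

\begin{proposition}\label{prop:schr}
The semigroup $\{T^\mu_t\}$ is positivity preserving and irreducible.
\end{proposition}

\begin{proof}
Let $f_n\in\cC$ converge to $f$ in $\cE^\mu_1$. Then $|f_n|\in\cC$, $\cE^\mu(|f_n|)\le\cE^\mu(f_n)$, and $|f_n|\to|f|$ in $L^2$. Hence $|f_n|\to|f|$ weakly in $(\cD(\cE^\mu),\cE_1^\mu)$ and $\cE^\mu(|f|)\le\cE^\mu(f)$, so (a) gives positivity. If $f\ge0$, the norms converge too, and so the convergence is strong. The same applies to $\mu^+$.

Given $f,k\in L^2_+$, we may therefore choose non-negative $v_j,u_n\in\cC$ with $v_j\to G_1^{\mu^+}f$ in $\cE_1^{\mu^+}$ and $u_n\to G_1^\mu k$ in $\cE^\mu_1$. Since $0\le\cE^\mu\le\cE^{\mu^+}$ on $\cC$, the first convergence also holds in $\cE_1^\mu$. Letting $j\to\infty$ and then $n\to\infty$ in
\[
\cE_1^\mu(v_j,u_n)\le\cE_1^{\mu^+}(v_j,u_n)
\]
gives $\ip{G_1^{\mu^+}f}{k}\le\ip f{G_1^\mu k}$. Thus $G_1^{\mu^+}f\le G_1^\mu f$.

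Now let $B$ be invariant for $\{T_t^\mu\}$, and let $f\in L^2_+$ vanish off $B$. Then $G_1^\mu f$ vanishes off $B$, and hence so does $G_1^{\mu^+}f=\int_0^\infty e^{-t}T_t^{\mu^+}f\,dt$. By positivity and continuity in $t$, so does each $T_t^{\mu^+}f$, and by (b) so does each $T^0_tf$. Hence $B$ is invariant for $\{T^0_t\}$, and $B$ or its complement is null.
\end{proof}

\section{Criticality and subcriticality after subordination}\label{sec:main}
From now on,
\[
\Phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\nu(ds),\qquad b\ge0,\quad \int_0^\infty(1\wedge s)\,\nu(ds)<\infty,
\]
is a Bernstein function that is not identically zero. This is weaker than condition (IB) of \cite{OS26}, which requires $b>0$ or $\inf\operatorname{supp}\nu=0$. We put
\[
H=\Phi(-\cL^\mu),\qquad \cD=\cD(\sqrt H),\qquad q(f)=\|\sqrt Hf\|^2,\qquad T_t=e^{-tH},\qquad G_\alpha=(\alpha+H)^{-1}.
\]
So $(q,\cD)$ is the \emph{subordinated Schr\"odinger form}, written $(\cE^{\mu,\Phi},\cD(\cE^{\mu,\Phi}))$ in \cite{OS26}.

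\begin{proposition}\label{prop:sub}
The semigroup $\{T_t\}$ is positivity preserving and irreducible. In particular, $|f|\in\cD$ and $q(|f|)\le q(f)$ for $f\in\cD$.
\end{proposition}

\begin{proof}
We have $T_t=\int_{[0,\infty)}T_s^\mu\,\eta_t(ds)$, where $\eta_t$ is the probability measure with Laplace transform $e^{-t\Phi}$. So $T_t$ preserves positivity, and (a) applies. Since $\Phi$ is strictly increasing, each $T^\mu_s$ is a bounded Borel function of $T_1$. A projection $1_B$ that commutes with $T_1$ therefore commutes with every $T_s^\mu$, and Proposition \ref{prop:schr} gives irreducibility.
\end{proof}

We extend $T_t$ to non-negative measurable functions by monotone limits. The extension satisfies the monotone convergence theorem and Fatou's lemma. Set
\[
\cH_+=\{h: 0<h<\infty,\ T_th\le h\text{ for all }t>0\}.
\]
The \emph{extended space} $\cD_e$ consists of the finite a.e.\ limits $f$ of $q$-Cauchy sequences $\{f_n\}\subset\cD$, with $q(f)=\lim_nq(f_n)$ (see Appendix \ref{sec:app}). For such a sequence, $q(f-f_n)=\lim_kq(f_k-f_n)\to0$, so $\cD$ is dense in $\cD_e$.

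A \emph{weight} is a strictly positive, bounded, integrable function. Weights exist and belong to $L^2$. For any finite $u\ge0$ there is a weight $g$ with $\ip gu<\infty$, obtained by dividing an arbitrary weight by $1+u$.

\begin{definition}[{\cite[Definition 3.3]{OS26}}]
The form $q$ is \emph{subcritical} if some weight $g$ satisfies
\begin{equation}\label{eq:sub}
\ip g{|f|}\le\sqrt{q(f)}\qquad\text{for all }f\in\cD_e.
\end{equation}
It is \emph{critical} if $q(h)=0$ for some strictly positive $h\in\cD_e$. It is \emph{supercritical} if it is neither subcritical nor critical.
\end{definition}

For $h\in\cH_+$, the \emph{$h$-transform} is the form $q^h(f)=q(fh)$ on $L^2(E;h^2m)$ with domain $\{f:fh\in\cD\}$. Its semigroup $f\mapsto h^{-1}T_t(hf)$ is Markovian, so $q^h$ is a Dirichlet form. As in \cite{OS26}, a Dirichlet form is \emph{transient} if it makes its extended space a Hilbert space, and \emph{recurrent} if $1$ lies in the extended space and has energy zero. Multiplication by $h$ preserves energies and a.e.\ convergence, so these definitions say that
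\begin{equation}\label{eq:dict}
\begin{aligned}
q^h\text{ is transient}&\iff(\cD_e,q)\text{ is a Hilbert space},\\
q^h\text{ is recurrent}&\iff h\in\cD_e\text{ and }q(h)=0.
\end{aligned}
\end{equation}

The next three statements are \cite[Theorems 3.5--3.7]{OS26}, with (IB) relaxed to $\Phi\not\equiv0$.

\begin{theorem}\label{thm:sub}
These conditions are equivalent:
\begin{enumerate}
\item $q$ is subcritical;
\item $q^h$ is transient for some $h\in\cH_+$;
\item $\cH_+\ne\emptyset$, and $q^h$ is transient for every $h\in\cH_+$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cri}
These conditions are equivalent:
\begin{enumerate}
\item $q$ is critical;
\item $q^h$ is recurrent for some $h\in\cH_+$;
\item $\cH_+\ne\emptyset$, and $q^h$ is recurrent for every $h\in\cH_+$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:super}
The form $q$ is supercritical if and only if $\cH_+=\emptyset$.
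\end{theorem}

The proofs use two lemmas. For $g\in L^2_+$, the function $G_\alpha g=\int_0^\infty e^{-\alpha t}T_tg\,dt$ increases as $\alpha\downarrow0$, and we denote its limit by $Gg$.

\begin{lemma}\label{lem:green}
\leavevmode
\begin{enumerate}
\item For $g\in L^2_+$, either $Gg<\infty$ a.e.\ or $Gg=\infty$ a.e.
\item If $Gg<\infty$ for some weight $g$, then $q$ is subcritical.
\item If a weight $g$ satisfies \eqref{eq:sub}, then $\ip g{Gg}\le1$, $Gg\in\cH_+$, and $(\cD_e,q)$ is a Hilbert space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $T_tG_\alpha g\le e^{\alpha t}G_\alpha g$ we get $T_tGg\le Gg$. Suppose that $f\in L^2_+$ vanishes off $B=\{Gg=\infty\}$. For every $n$ we have $nf\le Gg$, and hence $nT_tf\le Gg$. So $T_tf$ vanishes off $B$. Thus $B$ is invariant, and Proposition \ref{prop:sub} applies.

(2) The weight $k=g/(1+Gg)$ satisfies $\ip k{G_\alpha k}\le\ip k{Gg}\le c$, where $c=\int_Eg\,dm$. For $f\in\cD$, the Cauchy--Schwarz inequality gives
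\[
\ip k{|f|}^2=q_\alpha(G_\alpha k,|f|)^2\le\ip k{G_\alpha k}\,q_\alpha(|f|)\le c\,q_\alpha(f).
\]
Letting $\alpha\downarrow0$, we obtain \eqref{eq:sub} on $\cD$ with the weight $k/\sqrt c$. Fatou's lemma extends it to $\cD_e$.

(3) We have $\ip g{G_\alpha g}^2\le q(G_\alpha g)\le\ip g{G_\alpha g}$. Hence $\ip g{Gg}\le1$ and $Gg<\infty$. Also $Gg>0$, because $G_\alpha g\le Gg$ and $\alpha G_\alpha g\to g$ in $L^2$ as $\alpha\to\infty$. Since $T_tGg\le Gg$, we have $Gg\in\cH_+$.

By \eqref{eq:sub}, $q$ is an inner product on $\cD_e$, and a $q$-Cauchy sequence in the dense subspace $\cD$ is Cauchy in $L^1(E;gm)$. A subsequence thus converges a.e., and by the definition of $\cD_e$ its limit is the $q$-limit of the sequence.
\end{proof}

\begin{lemma}\label{lem:key}
If $q$ is not subcritical, then every $h\in\cH_+$ belongs to $\cD_e$ and satisfies $q(h)=0$.
\end{lemma}

\begin{proof}
Take a weight $g$ with $\ip gh<\infty$. For $\varepsilon,\alpha>0$, put $u=\varepsilon G_\alpha g$ and $f=h\wedge u\in L^2_+$. Wherever $f<u$, we have $f=h\ge T_th\ge T_tf$. Therefore $\ip{f-T_tf}{u-f}\ge0$, and
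\[
\frac1t\ip{f-T_tf}f\le\frac1t\ip{f-T_tf}u=\Big\langle f,\frac{u-T_tu}t\Big\rangle\xrightarrow[t\downarrow0]{}\ip f{\varepsilon g-\alpha u}\le\varepsilon\ip gh.
\]
By the spectral theorem, $f\in\cD$ and $q(f)\le\varepsilon\ip gh$. This is \eqref{eq:key}.

By Lemma \ref{lem:green} (1) and (2), $Gg=\infty$ a.e. So for fixed $\varepsilon$, the function $f$ increases to $h$ as $\alpha\downarrow0$. We can therefore choose $\alpha_n>0$ such that
\[
f_n=h\wedge\tfrac1nG_{\alpha_n}g\quad\text{satisfies}\quad\ip g{h-f_n}\le2^{-n}.
\]
Then $f_n\to h$ a.e., and $q(f_n)\le\ip gh/n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Lemma \ref{lem:green} (3) and \eqref{eq:dict} give (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is trivial. If (2) holds, then $\cD_e$ contains no non-zero function of energy zero, so Lemma \ref{lem:key} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cri}]
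Assume (1), and take $h>0$ and $f_n\in\cD$ with $f_n\to h$ a.e.\ and $\sum_nq(f_n)<\infty$. Replacing $f_n$ by $|f_n|$, we may assume $f_n\ge0$. Since $(1-e^{-x})^2\le x$ for $x\ge0$, we have $\|f_n-T_tf_n\|^2\le t\,q(f_n)$. Hence $T_tf_n\to h$ a.e., and Fatou's lemma gives $T_th\le h$. So $\cH_+\ne\emptyset$. As $h$ violates \eqref{eq:sub} for every weight, $q$ is not subcritical. Now (3) follows from Lemma \ref{lem:key} and \eqref{eq:dict}. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate from \eqref{eq:dict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
We have just seen that $\cH_+\ne\emptyset$ if $q$ is subcritical or critical. The converse is Lemma \ref{lem:key}.
\end{proof}

\section{Application to the wave equation}\label{sec:wave}
For $g\in L^2$, the problem $w''=-Hw$, $w(0)=0$, $w'(0)=g$ has the solution
\[
w_g(t)=\frac{\sin(t\sqrt H)}{\sqrt H}\,g.
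\]
We call $w_g$ \emph{bounded} if $\sup_{t>0}\|w_g(t)\|<\infty$. Let $\sigma_g$ be the spectral measure of $H$ at $g$, and put
\[
I(g)=\sup_{\alpha>0}\ip g{G_\alpha g}=\int_{[0,\infty)}\lambda^{-1}\,\sigma_g(d\lambda)\in[0,\infty].
\]
By the spectral theorem, $I(g)<\infty$ exactly when $g$ lies in the range $R(\sqrt H)$. For $g\ge0$ we have $I(g)=\ip g{Gg}$.

\begin{lemma}\label{lem:wave}
For $g\in L^2$, we have $\frac12I(g)\le\sup_{t>0}\|w_g(t)\|^2\le I(g)$.
\end{lemma}

\begin{proof}
The upper bound follows from $\sin^2\le1$. For the lower bound, integrate the identity
\[
\int_0^\infty se^{-st}\,\frac{\sin^2(t\sqrt\lambda)}\lambda\,dt=\frac2{s^2+4\lambda}
\]
against $\sigma_g$, with $s=2\sqrt\alpha$. It shows that $\frac12\ip g{G_\alpha g}$ is an average of $\|w_g(t)\|^2$ over $t$.
\end{proof}

The following theorem contains \cite[Theorems 3.15, 3.16 and 4.6]{OS26}. Sufficient conditions for its additional hypothesis are given in \cite[Corollaries 3.18, 3.19]{OS26}, and we do not reprove them.

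\begin{theorem}\label{thm:wave}
These conditions are equivalent:
\begin{enumerate}
\item $q$ is subcritical;
\item $R(\sqrt H)$ contains a strictly positive function;
\item $R(\sqrt H)$ contains a non-zero $g\in L^2_+$;
\item $w_g$ is bounded for some non-zero $g\in L^2_+$.
\end{enumerate}
Suppose in addition that $\operatorname{ess\,inf}_KG_1v>0$ for every weight $v$ and every compact set $K$. Then they are also equivalent to each of the following:
\begin{enumerate}
\item[(5)] $w_g$ is bounded for every bounded $g$ with compact support;
\item[(6)] $w_g$ is bounded for every $g\in C_c(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:green} (3) gives (1)$\Rightarrow$(2), and Lemma \ref{lem:wave} gives (3)$\Leftrightarrow$(4). The implications (2)$\Rightarrow$(3) and (5)$\Rightarrow$(6)$\Rightarrow$(4) are trivial.

Assume (3). Then $Gg$ is finite on $\{g>0\}$, and hence a.e.\ by Lemma \ref{lem:green} (1). Choose a weight $k$ with $\ip k{Gg}<\infty$. Since $\ip g{Gk}=\ip k{Gg}$, the function $Gk$ is also finite on $\{g>0\}$, and hence a.e. Lemma \ref{lem:green} (2) now gives (1).

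Finally, assume (1) and the additional hypothesis. Take a weight $v$ with $I(v)\le1$. If $g$ is bounded with compact support, then $|g|\le CG_1v$ for some $C$. By positivity and the spectral theorem,
\[
I(g)\le I(|g|)\le C^2I(G_1v)\le C^2I(v)<\infty,
\]
and (5) follows from Lemma \ref{lem:wave}.
\end{proof}

\begin{corollary}\label{cor:wave}
Suppose that the solution of $w''=\cL^\mu w$, $w(0)=0$, $w'(0)=g$ is bounded for one non-zero $g\in L^2_+$. Then $\cE^\mu$ is subcritical, and so is $q$ for every $\Phi\not\equiv0$.
\end{corollary}

\begin{proof}
Let $I_0$ denote $I$ for $\Phi(\lambda)=\lambda$. Lemma \ref{lem:wave} gives $I_0(g)<\infty$. By concavity and monotonicity, $\Phi(\lambda)\ge\Phi(1)(\lambda\wedge1)$, so $I(g)\le(I_0(g)+\|g\|^2)/\Phi(1)<\infty$. Now apply Theorem \ref{thm:wave}.
\end{proof}

\begin{remark}
In \cite[Theorem 4.10]{OS26}, this conclusion is obtained for $\Phi(\lambda)=\lambda^\beta$ with $\beta<1$, under strong Feller and Kato class assumptions. The remark after \cite[Theorem 1.5]{S26} asks whether a critical operator $-\Delta+V$ can have bounded waves for all test-function velocities. By Lemma \ref{lem:wave} and \cite[Theorem 1.1]{S26}, it cannot.
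\end{remark}

\section{Examples}\label{sec:ex}
\begin{example}
The function $\Phi(\lambda)=1-e^{-\lambda}$ has $b=0$ and $\nu=\delta_1$, so it fails (IB). The results above nevertheless apply to the corresponding operator $H=1-T_1^\mu$.
\end{example}

\begin{example}[A supercritical form]\label{ex:super}
We use Ornstein's odometer \cite{Or60} (see also \cite{DS08}). It is a homeomorphism $\tau$ of a compact metric space $E$ carrying a probability measure $m$ of full support, with three properties: $\tau$ and $\tau^{-1}$ preserve $m$-null sets, $\tau$ is ergodic, and no $\sigma$-finite measure equivalent to $m$ is $\tau$-invariant.

Put $\rho=(d(m\circ\tau)/dm)^{1/2}$ and $Uf=\rho\cdot(f\circ\tau)$. Then $U$ is unitary, and $U^{\pm1}$ preserve positivity. The form
\[
\cE(f)=\frac12\int_E(f\circ\tau-f)^2\rho\,dm
\]
is closed on its maximal domain by Fatou's lemma, and it is finite on $C(E)$. The closure of its restriction to $C(E)$ is thus a regular Dirichlet form, with $T^0_t1=1$. An invariant set $B$ satisfies $T_t^01_B=1_B$, so $\cE(1_B)=0$ and $1_B\circ\tau=1_B$. By ergodicity, $\cE$ is irreducible.

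Let $P=(U+U^{-1})/2$ and $\mu=(1-P1)\,m$. Since $P1\in L^1(E;m)$, this is a signed smooth Radon measure. Expanding the square gives
\[
\cE^\mu(f)=\|f\|^2-\ip{Pf}f,\qquad f\in C(E).
\]
This form is non-negative and bounded, hence closable. Take $\Phi(\lambda)=\lambda$, so that $T_t=e^{-t}e^{tP}$.

Suppose that $h\in\cH_+$. Then $e^{-t}(h+tPh)\le h$, and letting $t\downarrow0$ gives $Ph\le h$. Applying $U^n$, we see that for almost every $x$ the positive sequence $\{U^nh(x)\}_{n\in\mathbb Z}$ is concave, and hence constant. So $Uh=h$, which gives $\int_Bh^2\,dm=\int_{\tau B}h^2\,dm$ for every Borel set $B$. Thus $h^2m$ is a $\sigma$-finite invariant measure equivalent to $m$, a contradiction. Hence $\cH_+=\emptyset$, and $\cE^\mu$ is supercritical by Theorem \ref{thm:super}.
\end{example}

\appendix
\section{The extended space}\label{sec:app}
The definition of $q$ on $\cD_e$ presupposes the following result of Schmuland \cite{Sc99}. Another proof is given in \cite[Section 3]{Sch21}. We include a direct argument, which uses the standard passage from lower semicontinuity to weak convergence.

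\begin{lemma}
If $\{f_n\}\subset\cD$ is $q$-Cauchy and $f_n\to0$ a.e., then $q(f_n)\to0$.
\end{lemma}

\begin{proof}
Since $f^\pm=(|f|\pm f)/2$, Proposition \ref{prop:sub} gives $q(f^\pm)\le q(f)$. Along a subsequence, both $\sqrt Hf_n^+$ and $\sqrt Hf_n^-$ therefore converge weakly. As $\sqrt Hf_n$ converges strongly, it suffices to show that these weak limits vanish.

So let $u_n\in\cD$ be non-negative, with $u_n\to0$ a.e., $q(u_n)\le M$, and $\sqrt Hu_n\to\xi$ weakly. For non-negative $\varphi\in\cD$ and $s>0$, dominated convergence gives $(\varphi-su_n)^+\to\varphi$ in $L^2$. By lower semicontinuity,
\[
q(\varphi)\le\liminf_nq(\varphi-su_n)\le q(\varphi)-2s\ip{\sqrt H\varphi}\xi+s^2M.
\]
Dividing by $s$ and letting $s\downarrow0$, we get $\ip{\sqrt H\varphi}\xi\le0$. Taking $\varphi=u_n$ and letting $n\to\infty$ yields $\|\xi\|^2\le0$.
\end{proof}

\end{document}
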